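\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:quartic}}
\newtheorem*{thmC}{Theorem~\ref{thm:pure}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}

\begin{document}

\title[Class number parity in prime conductor]{On the parity of class numbers of ray class fields of prime conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

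\begin{abstract}
It is not known whether the class number of the $p$-th cyclotomic field is even for infinitely many primes $p$. We solve the corresponding problem for ray class fields over every imaginary quadratic field other than $\Q(\sqrt{-7})$. The main step is to construct infinitely many $A_4$-extensions ramified at a single finite prime, over any quadratic field satisfying a condition at $2$. The cases of $\Q$ and $\Q(\sqrt{-7})$ remain open, and we identify the local obstruction to our construction there.

We also prove that every reduced residue class contains infinitely many primes $p$ for which $\Q(\sqrt[3]{p})$ has even class number.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be either $\Q$ or an imaginary quadratic field. For a prime ideal $\fq$ of $k$, let $k(\fq)$ be the narrow ray class field modulo $\fq$, so that $\Q((p))=\Q(\zeta_p)$. We are interested in the following question.
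\begin{center}
\emph{Is the class number of $k(\fq)$ even for infinitely many $\fq$?}
\end{center}

Over $\Q$ the study of this parity goes back to Kummer; see \cite{Ste} for an account. When $k$ has class number greater than one, genus theory gives a positive answer (Proposition~\ref{prop:genus}). The difficulty lies in the ten remaining fields, namely $\Q$ and the nine imaginary quadratic fields of class number one. For these, every subextension of $k(\fq)/k$ of $2$-power degree has odd class number, because only one finite prime ramifies. The simplest way to obtain an even class number is then to find an $A_4$-extension of $k$ whose only ramification is of order $3$ at $\fq$. Extensions with a given group and one ramified prime are also the subject of the heuristics of Boston and Ellenberg \cite{BE}.

Many cubic fields of even class number come from $2$-descent on elliptic curves \cite{BK,EFO,Lem}. Cohn \cite{Cohn} and Washington \cite{Was} gave families of cyclic ones, but their conductors are values of quartic polynomials, which are not known to be prime infinitely often. For pure cubic fields, Shnidman and Siad \cite{SS} computed the average size of the $2$-torsion of the class group. Such an average says nothing about prime radicands.

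In this article:
\begin{enumerate}
\item We answer the question for eight of the nine imaginary quadratic fields of class number one.
\item We produce infinitely many cubic fields with a given quadratic resolvent, prime conductor and even (narrow) class number, and we treat pure cubic fields of prime radicand.
\end{enumerate}

\subsection{Ray class fields}
Our main result is the following.

\begin{thmA}
Let $k\neq\Q(\sqrt{-7})$ be an imaginary quadratic field. Then $k(\fq)$ has even class number for infinitely many prime ideals $\fq$ of $k$. If $k$ has class number one, there are infinitely many rational primes $q$, inert in $k$, such that the class groups of the ray class field and of the ring class field of conductor $q$ both surject onto $(\Z/2)^2$.
\end{thmA}

We call a quadratic field of discriminant $d$ \emph{admissible} if
\[
d\not\equiv 1 \pmod 8\qquad\text{and}\qquad d\not\equiv 12\pmod{32}.
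\]
The class number one case follows from a statement which holds for all admissible fields, real or imaginary.

\begin{thmB}
Let $k$ be an admissible quadratic field of discriminant $d$. There are infinitely many primes $q$, inert in $k$, with the following properties.
\begin{enumerate}
\item The field $k$ has an $A_4$-extension whose only ramified finite prime is $q\cO_k$.
\item There is an $S_4$-quartic field of discriminant $dq^2$.
\item There is a cubic field of discriminant $dq^2$ with even narrow class number. If $d<0$, its class number is even.
\end{enumerate}
\end{thmB}

The proof has a local part and an analytic part. We specialize the family of quartic trinomials whose discriminant is $d$ times a square. Apart from finitely many primes, ramification is controlled by a binary quadratic form, which must take a prime value, and a linear form, which must take a square value. Such values are supplied by Xiao's extension \cite{Xiao} of the theorem of Friedlander and Iwaniec \cite{FI}. At each remaining prime we have to find one specialization which is unramified over $k$. This amounts to finding a point on a conic, and that is where admissibility comes from.

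The use of prime values of forms to limit the ramification of specializations is well established; see for instance \cite{BS}. The link between trinomials and trace forms is classical \cite{Serre}. Milovic \cite{Mil} used Friedlander--Iwaniec primes to study the $2$-part of class groups of quadratic fields.

We stress that we do not settle the question for $\Q$ or for $\Q(\sqrt{-7})$. Proposition~\ref{prop:obstruction} shows that in these two cases no member of our family has the required behaviour at $2$.

\subsection{Pure cubic fields}
When $d=-3$ the quadratic form above is reducible and a different argument is needed. It uses the primes represented by binary cubic forms of Heath-Brown and Moroz \cite{HB,HBM}, and it gives more.

\begin{thmC}
Let $a$ and $m\geq 1$ be coprime integers. There are infinitely many primes $p\equiv a\pmod m$ such that the class number of $\Q(\sqrt[3]{p})$ is even.
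\end{thmC}

The closest earlier work concerns sums of two rational cubes. Majumdar and Sury \cite{MS} found infinitely many primes congruent to $\pm1$ modulo $9$ which are such sums. Das and Jha \cite{DJ} related cases of this problem with root number $+1$ to class groups of pure cubic fields. For $p\equiv 2,5\pmod 9$, Kezuka and Li \cite{KL} compared the $2$-class group of $\Q(\sqrt[3]{p})$ with $2$-Selmer groups of cubic twists of the Fermat cubic, and listed many examples where it is non-trivial.

If $p\equiv2\pmod 3$, the class number of $\Q(\sqrt[3]{p})$ is prime to $3$ by \cite{Hon}. To our knowledge it was not known to exceed $1$ for infinitely many such primes.

\medskip
Section~\ref{s:prelim} records the two theorems on primes that we use, and reduces our problems to the construction of certain $S_4$-extensions. Section~\ref{s:local} contains the local computations, and Section~\ref{s:global} the construction for $d\neq-3$. Pure cubic fields are treated in Section~\ref{s:pure}. The remaining theorems are deduced in Section~\ref{s:main}, and Section~\ref{s:examples} gives examples.

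\section{Preliminaries}\label{s:prelim}

\subsection{Prime values of forms}
We use the following qualitative consequences of two asymptotic formulas.

\begin{thm}[Xiao \cite{Xiao}]\label{thm:xiao}
Let $f\in\Z[x,y]$ be a primitive irreducible binary quadratic form, positive definite or indefinite, with $f(x,1)\not\equiv x(x+1)\pmod 2$. Then infinitely many primes are of the form $f(a,s^2)$ with $a,s\in\Z$.
\end{thm}

\begin{thm}[Heath-Brown and Moroz \cite{HBM}]\label{thm:hbm}
Let $F\in\Z[x,y]$ be a primitive irreducible binary cubic form, and let $x_0$, $y_0$ and $M\geq1$ be integers. If no prime divides all the values of $F(x_0+Mx,y_0+My)$ on $\Z^2$, then infinitely many primes occur among these values.
\end{thm}

\subsection{Extensions of type \texorpdfstring{$(k,q)$}{(k,q)}}
Let $k$ be a quadratic field of discriminant $d$.

\begin{dfn}
Let $q\nmid 6d$ be a prime. A Galois extension $N/\Q$ is \emph{of type $(k,q)$} if:
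\begin{itemize}
\item $\Gal(N/\Q)\simeq S_4$, and $k$ is the field fixed by $A_4$;
\item the inertia groups above $q$ have order $3$;
\item $N/k$ is unramified at all finite primes not above $q$.
\end{itemize}
\end{dfn}

The next result collects standard properties of such extensions.

\begin{prop}\label{prop:type}
Let $N$ be of type $(k,q)$. Let $L$ be a quartic subfield and $K$ a cubic subfield of $N$.
\begin{enumerate}
\item Both $L$ and $K$ have discriminant $dq^2$.
\item The narrow class number of $K$ is even. If $d<0$, so is its class number.
\item If $d<0$, the class groups of the ring class field and of the ray class field of $k$ of conductor $q$ surject onto $(\Z/2)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
An inertia group above a prime $\ell\neq q$ meets $A_4$ trivially. So it is trivial if $\ell\nmid d$, and is generated by a transposition if $\ell\mid d$.

(1) On such a group, the permutation representations attached to $L$ and $K$ are both the sum of the sign character and trivial characters. Their conductor exponent at $\ell$ is therefore $v_\ell(d)$. At $q$ the ramification is tame and both exponents equal $2$. Finally, both discriminants equal $d$ up to squares, which fixes the sign.

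(2) We may assume that $K$ is fixed by the dihedral group $D$ of order $8$ containing $W=\langle(12),(34)\rangle$. The group $D$ has no element of order $3$, and its only transpositions are $(12)$ and $(34)$. Hence $I\cap D\subset W$ for every inertia group $I$, so the quadratic extension $N^W/K$ is unramified at all finite places. If $d<0$, complex conjugations are transpositions, and the same argument applies at infinity.

(3) Let $V$ be the normal subgroup of order $4$, so that $Kk=N^V$. The cyclic cubic extension $Kk/k$ is tame and unramified outside $q$, so its conductor divides $q\cO_k$. If $a\in\Z$ is prime to $q$, the Artin symbol of $a\cO_k$ is both fixed and inverted by $\Gal(k/\Q)$, hence is trivial. Thus $Kk$ lies in the ring class field of conductor $q$.

Let $R$ be either of the two class fields. Since $Kk$ is the maximal abelian subextension of $N/k$, we have $N\cap R=Kk$. Every inertia group meets $V$ trivially, so $N/Kk$ is unramified. Therefore $NR/R$ is an unramified extension with group $V$.
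\end{proof}

\section{Some local computations}\label{s:local}

For a parameter $t$, put
\begin{equation}\label{eq:family}
\tau(t)=1+3dt^2,\qquad g_t(X)=3X^4+4X^3+\tau(t).
\end{equation}
For any $\tau$ we have
\begin{equation}\label{eq:disc}
\disc(3X^4+4X^3+\tau)=2^8\,3^3\,\tau^2(\tau-1).
\end{equation}
In particular $\disc(g_t)=d\,(144\,t\,\tau(t))^2$.

\begin{dfn}
An element $t\in\Q_\ell$ is \emph{good} if $t\,\tau(t)\neq0$ and the splitting field of $g_t$ over $\Q_\ell$ is unramified over $\Q_\ell(\sqrt d)$.
\end{dfn}

By Krasner's lemma, the isomorphism class of $\Q_\ell[X]/(g_t)$ is locally constant on the set where $t\,\tau(t)\neq0$. So the good elements form an open set.

\subsection{Primes not dividing \texorpdfstring{$6d$}{6d}}

\begin{lemma}\label{lemma:tame}
Let $\ell\nmid 6d$ and let $t\in\Q_\ell$ satisfy $t\,\tau(t)\neq0$. Write $v=v_\ell$ and $\tau=\tau(t)$.
\begin{enumerate}
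\item If $v(t)\geq0$ and $v(\tau)\in\{0,3\}$, then $t$ is good.
\item If $v(t)$ is negative and even, then $t$ is good.
\item If $v(\tau)=1$, the inertia group of $g_t$ is generated by a $3$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $v(\tau)=0$. We have $g_t'=12X^2(X+1)$, $g_t(0)=\tau$ and $g_t''(-1)=12$. So the only possible multiple root of $g_t$ modulo $\ell$ is a double root at $-1$. By Hensel's lemma, inertia fixes at least two roots of $g_t$. It acts by even permutations because $\Q_\ell(\sqrt d)$ is unramified. Hence it acts trivially.

Suppose that $v(\tau)=3$. Then $\ell^{-3}g_t(\ell Y)$ reduces to $4Y^3+u$ with $u\neq0$, which has three simple roots. So inertia fixes three roots of $g_t$, and hence all four.

(2) If $v(t)=-2j$ with $j>0$, then $v(\tau)=-4j$. The polynomial $\ell^{4j}g_t(Y/\ell^j)$ reduces to $3Y^4+u$ with $u\ne0$, which is separable.

(3) The Newton polygon shows that $g_t$ is the product of a linear factor and an Eisenstein cubic. As $\ell\geq5$, inertia is tame, hence cyclic, and the claim follows.
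\end{proof}

\subsection{Primes dividing \texorpdfstring{$6d$}{6d}}
At these primes we start from the algebra that we want, and look for a generator of the right shape. For $e\in\Q_\ell^\times$ set
\[
L_e=\Q_\ell[X]/(X^2-e)\times\Q_\ell[X]/(X^2-de).
\]
Its elements of trace zero are the pairs $\xi=(z+x\sqrt e,\,-z+y\sqrt{de})$, and
\begin{equation}\label{eq:trace}
\Tr(\xi^2)=4z^2+2ex^2+2dey^2.
\end{equation}
This ternary form is isotropic if and only if the Hilbert symbol
\[
(-2e,-2de)_\ell=(-2e,-d)_\ell
\]
equals $1$.

\begin{lemma}\label{lemma:conic}
If $(-2e,-d)_\ell=1$, there is $t\in\Q_\ell$ with $t\,\tau(t)\neq0$ and $\Q_\ell[X]/(g_t)\simeq L_e$.
\end{lemma}

\begin{proof}
The equations $\Tr\xi=\Tr\xi^2=0$ define a smooth conic. It has a $\Q_\ell$-point by hypothesis, hence infinitely many. A point $\xi$ on it has characteristic polynomial $X^4+aX+b$.

The condition that $ab\neq0$ and that this polynomial is separable is Zariski open on the conic. It is non-empty, because over $\overline{\Q}_\ell$ the roots of $X^4+X+1$ give such a point. So it holds at some $\Q_\ell$-point $\xi$.

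The element $4b/(3a\xi)$ then generates $L_e$, and it is a root of $3X^4+4X^3+\tau$ with $\tau=256b^3/(27a^4)$. The discriminant of $L_e$ is $d$ modulo squares. By \eqref{eq:disc}, it follows that $\tau-1=3dt^2$ for some $t\in\Q_\ell^\times$.
\end{proof}

\begin{prop}\label{prop:local}
Let $k$ be admissible.
\begin{enumerate}
\item For every prime $\ell$ there is a good $t\in\Q_\ell$.
\item If $\ell\nmid 6d$ splits in $k$, there is a good $t\in\Q_\ell$ such that $g_t$ has no root in $\Q_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_0$ be a unit such that $\Q_\ell(\sqrt{e_0})$ is the unramified quadratic extension of $\Q_\ell$. For $e\in\{1,e_0\}$, the splitting field $\Q_\ell(\sqrt d,\sqrt e)$ of $L_e$ is unramified over $\Q_\ell(\sqrt d)$. By Lemma~\ref{lemma:conic}, for (1) it is enough to show that $(-2e,-d)_\ell=1$ for one of these two values.
\begin{itemize}
\item If $v_\ell(d)$ is odd, then $(e_0,-d)_\ell=-1$, so one of the two values works.
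\item If $\ell$ is odd and $\ell\nmid d$, both entries of the symbol are units, so both values work.
\item If $\ell=2$ and $v_2(d)$ is even, admissibility says that $-d$ is a square times a unit congruent to $1$ or $3$ modulo $8$. Such units are norms from $\Q_2(\sqrt{-2})$, so $e=1$ works.
\end{itemize}
For (2), take $e=e_0$. Both factors of $L_e$ are then fields.
\end{proof}

The next proposition is not needed later. It shows that admissibility cannot be removed from this construction. The case $d=1$ corresponds to $A_4$-extensions of $\Q$.

\begin{prop}\label{prop:obstruction}
If $d=1$, or if $d$ is the discriminant of a quadratic field which is not admissible, then no $t\in\Q_2$ is good.
\end{prop}

\begin{proof}
Suppose that $t$ is good, and let $L=\Q_2[X]/(g_t)$. The element $\xi=X^{-1}$ satisfies $\Tr\xi=\Tr\xi^2=0$. On the other hand, $-d$ is a square times a unit congruent to $5$ or $7$ modulo $8$. Hence $(-2e,-d)_2=-1$ for $e\in\{1,5\}$, and \eqref{eq:trace} is anisotropic for both values. So $L$ is isomorphic to neither $L_1$ nor $L_5$.

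If $d\equiv12\pmod{32}$, inertia is generated by a transposition, say $(12)$. The Galois group lies in its normalizer $\langle(12),(34)\rangle$. Then $L$ is $L_1$ or $L_5$, a contradiction.

If $d\equiv1\pmod 8$, then $L$ is unramified and Frobenius is even. Having excluded $L_1$ and $L_5$, it is a $3$-cycle. Then $L$ and $L_1$ become isomorphic over a cubic extension. An anisotropic form remains anisotropic over an extension of odd degree, so we again have a contradiction.
\end{proof}

\section{The global construction}\label{s:global}

\begin{prop}\label{prop:global}
Let $k$ be admissible with $d\neq-3$. For infinitely many primes $q$ inert in $k$ there is an extension of type $(k,q)$.
\end{prop}

\begin{proof}
\emph{Step 1: the local data.} Fix a prime $r\nmid6d$ which splits in $k$, and let $S$ be the set of primes dividing $6dr$. By Proposition~\ref{prop:local}, choose a good $t_\ell\in\Q_\ell$ for each $\ell\in S$, in such a way that $g_{t_r}$ has no root in $\Q_r$. Put
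\[
C=\prod_{\ell\in S}\ell^{\,v_\ell(\tau(t_\ell))}\in\Q_{>0}.
\]
We may assume that the $3$-adic unit $\tau(t_3)/C$ satisfies
\begin{equation}\label{eq:mod3}
\tau(t_3)/C\equiv 2\pmod 3.
\end{equation}
Indeed, if it does not, take a prime $n\notin S$ which is inert in both $k$ and $\Q(\sqrt{-3})$. Then $-3d$ is a square modulo $n$, so $\tau$ has a simple zero in $\Z_n^\times$. Hence there is $t_n\in\Z_n^\times$ with $v_n(\tau(t_n))=3$, and $t_n$ is good by Lemma~\ref{lemma:tame}. Adding $n$ to $S$ multiplies $C$ by $n^3\equiv2\pmod3$.

\smallskip
\emph{Step 2: the quadratic form.} Choose $j\geq1$ so large that, for each $\ell\in S$:
\begin{itemize}
\item on $t_\ell+\ell^j\Z_\ell$ we have $t\,\tau(t)\neq0$, and $\Q_\ell[X]/(g_t)$ is constant up to isomorphism;
\item the polynomial $\tau(t_\ell+\ell^jz)/\tau(t_\ell)$ lies in $1+\ell\Z_\ell[z]$.
\end{itemize}
Let $M=\prod_{\ell\in S}\ell^j$. By the Chinese remainder theorem there is $t_0\in\Z[1/M]$ with $t_0\in t_\ell+\ell^j\Z_\ell$ for all $\ell\in S$. Define
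\[
f(x,y)=\frac{y^2+3d\,(t_0y+Mx)^2}{C}=\frac{y^2}{C}\,\tau\Bigl(t_0+\frac{Mx}{y}\Bigr).
\]
Its coefficients lie in $\Z[1/M]$. For $\ell\in S$ they also lie in $\Z_\ell$, and
\begin{equation}\label{eq:cong}
f(x,y)\equiv\frac{\tau(t_\ell)}{C}\,y^2\pmod\ell,
\end{equation}
where $\tau(t_\ell)/C$ is an $\ell$-adic unit. For $\ell\notin S$, the coefficient $3dM^2/C$ of $x^2$ is an $\ell$-adic unit. Thus $f$ is integral and primitive.

The discriminant of $f$ is $-12dM^2/C^2$, which is not a square since $d\neq-3$. The form is positive definite if $d>0$ and indefinite if $d<0$. Moreover $f(x,1)\equiv1\pmod2$ by \eqref{eq:cong}. By Theorem~\ref{thm:xiao}, there are infinitely many primes
\[
q=f(a,s^2)\notin S .
\]

\smallskip
\emph{Step 3: ramification.} Fix such a prime. Since $q$ is prime, $a$ and $s$ are coprime. By \eqref{eq:cong}, $s$ is prime to $M$, and in particular $s\neq0$. Also $q\nmid s$, since otherwise $q$ would divide $a$. Put
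\[
t=t_0+\frac{Ma}{s^2},\qquad\text{so that}\qquad \tau(t)=\frac{Cq}{s^4},
\]
and let $N$ be the splitting field of $g_t$ over $\Q$. We examine each prime $\ell$.
\begin{itemize}
\item If $\ell\in S$, then $t\in t_\ell+\ell^j\Z_\ell$, so $t$ is good at $\ell$. In particular $t\neq0$.
\item If $\ell\mid s$, then $v_\ell(t)=-2v_\ell(s)$, so $t$ is good by Lemma~\ref{lemma:tame}(2).
\item If $\ell\nmid Mqs$, then $v_\ell(t)\geq0$ and $v_\ell(\tau(t))=0$, so $t$ is good by Lemma~\ref{lemma:tame}(1).
\item If $\ell=q$, inertia is generated by a $3$-cycle, by Lemma~\ref{lemma:tame}(3).
\end{itemize}

\smallskip
\emph{Step 4: the Galois group.} The subgroup $\Gal(N/\Q)$ of $S_4$ contains a $3$-cycle. It has no fixed point, because $g_t$ has no root in $\Q_r$. So it is transitive of order divisible by $12$, and it contains $A_4$. As $\disc(g_t)$ is $d$ times a square, the group is $S_4$ and the field fixed by $A_4$ is $k$. Hence $N$ is of type $(k,q)$.

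Finally, $1+3dt^2\equiv0\pmod q$, so $-3d$ is a square modulo $q$. By \eqref{eq:mod3} and \eqref{eq:cong} we have $q\equiv2\pmod 3$, so $-3$ is not a square modulo $q$. Therefore $q$ is inert in $k$.
\end{proof}

\section{Pure cubic fields}\label{s:pure}

Consider the forms
\begin{align*}
F&=x^3+2xy^2+14y^3,\\
H&=-6x^2-126xy+4y^2,\\
G&=189x^3-36x^2y-378xy^2-2654y^3.
\end{align*}
The form $F$ is irreducible by Eisenstein's criterion, and it has discriminant $-4\cdot11^3$. Its Hessian is $H$ and its cubic covariant is $2G$. The classical syzygy between these covariants reads
\begin{equation}\label{eq:syzygy}
G^2=H^3+33^3F^2 .
\end{equation}
So a representation $p=F(x,y)$ gives a point on the elliptic curve $Y^2=X^3+33^3p^2$, whose cubic $2$-division field is $\Q(\sqrt[3]p)$. As in \cite{EFO,Lem}, we look at the image of this point under the $2$-descent map.

\begin{lemma}\label{lemma:pure}
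Let $x,y$ be odd integers such that $p=F(x,y)$ is a prime greater than $11$ and $H(x,y)$ is prime to $33$. Let $\theta=\sqrt[3]p$, $K=\Q(\theta)$ and
\[
\alpha=H(x,y)+33\,\theta^2 .
\]
Then the norm of $\alpha$ is a non-zero square, and $K(\sqrt\alpha)/K$ is unramified at all places.
\end{lemma}

\begin{proof}
Clearly $\alpha\neq0$, and $\cN(\alpha)=G(x,y)^2$ by \eqref{eq:syzygy}. As $K$ has a single real place, $\alpha$ is positive there.

Since $x$ and $y$ are odd, $4$ divides $H(x,y)$. Thus $\alpha\equiv\theta^2\pmod 4$, and $\theta$ is a unit above $2$. The extension is generated by a root of the integral polynomial $T^2-\theta T+(\theta^2-\alpha)/4$, whose discriminant $\alpha$ is a unit above $2$. So the extension is unramified above $2$.

It remains to show that $\alpha$ has even valuation at each prime above an odd prime $\ell$.
\begin{itemize}
\item If $\ell\in\{3,11\}$, then $\alpha\equiv H(x,y)\pmod\ell$, so $\alpha$ is a unit above $\ell$.
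\item If $\ell=p$, there is one prime above $\ell$, and it has degree one. The valuation of $\alpha$ there is $v_p(\cN(\alpha))$, which is even.
\item If $\ell\nmid66p$, the minimal polynomial $T^3-33^3p^2$ of $33\theta^2$ is separable modulo $\ell$. So at most one prime above $\ell$ divides $\alpha$, namely the one attached to the root $-H(x,y)$. It has degree one, so the valuation is again $v_\ell(\cN(\alpha))$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lemma:values}
For every prime $\ell$ and every $a\in\Z_\ell^\times$ there are $x,y\in\Z_\ell$ with $F(x,y)=a$. If $\ell\mid66$, we may take $x\equiv y\not\equiv0\pmod\ell$.
\end{lemma}

\begin{proof}
If $\ell\equiv2\pmod3$, every unit is a cube. We use $F(x,x)=17x^3$ for $\ell\in\{2,11\}$, and $F(x,0)=x^3$ for the other such primes.

If $\ell=3$, the derivative of $F(x,1)$ is a unit. So $F(x,1)$ maps $1+3\Z_3$ onto $2+3\Z_3$. Changing the signs of both variables gives the remaining units.

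If $\ell\equiv1\pmod3$, a unit which is a cube modulo $\ell$ is a cube. By homogeneity it is enough to represent each class of $\F_\ell^\times/(\F_\ell^\times)^3$. For $\ell=7$, the values $F(1,0)$, $F(1,2)$, $F(1,1)$ are $1,2,3$, and they represent the three classes. For $\ell\geq13$, the smooth cubic $F(x,y)=az^3$ has at least $\ell+1-2\sqrt\ell>3$ points over $\F_\ell$. At most three of them have $z=0$.
\end{proof}

\begin{thm}\label{thm:pure}
Let $a$ and $m\geq 1$ be coprime integers. There are infinitely many primes $p\equiv a\pmod m$ such that the class number of $\Q(\sqrt[3]{p})$ is even.
\end{thm}

\begin{proof}
Passing to a subprogression, assume that $66\mid m$. Choose a prime $r\nmid m$ modulo which $3$ is not a square. By Lemma~\ref{lemma:values} and the Chinese remainder theorem, there are integers $x_0,y_0$ prime to $66$ with
\[
F(x_0,y_0)\equiv a\pmod m,\qquad x_0\equiv y_0\pmod{66},\qquad (x_0,y_0)\equiv(1,0)\pmod r .
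\]
Let $M=mr$. The values of $F(x_0+Mx,y_0+My)$ are prime to $M$. Modulo a prime not dividing $M$, they include $F(1,0)=1$. By Theorem~\ref{thm:hbm}, there are infinitely many primes $p=F(x,y)$ with $(x,y)\equiv(x_0,y_0)\pmod M$. They satisfy $p\equiv a\pmod m$.

Take such a prime $p>11$. The integers $x,y$ are odd, and $H(x,y)\equiv-128x^2\pmod{33}$. So Lemma~\ref{lemma:pure} applies.

Since $p\equiv1\pmod r$, the field $K$ has a prime of degree one above $r$ at which $\theta\equiv1$. Modulo this prime, $\alpha\equiv-6+33=27$, which is not a square. Hence $K(\sqrt\alpha)/K$ is an unramified extension of degree $2$.
\end{proof}

\begin{prop}\label{prop:minus3}
Let $k=\Q(\sqrt{-3})$. For infinitely many primes $p$ inert in $k$ there is an extension of type $(k,p)$.
\end{prop}

\begin{proof}
Apply the previous proof with $p\equiv8\pmod9$, and let $N$ be the Galois closure of $K(\sqrt\alpha)$. The element $\alpha$ is not a square in $Kk$. Otherwise $-3\alpha$ would be a square in $K$, whereas it has negative norm.

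The product of the three conjugates of $\alpha$ is a square, and $\Gal(Kk/\Q)\simeq S_3$ permutes them. So they generate a group of order $4$ modulo squares. Their square roots can be chosen with rational product, and this identifies $\Gal(N/\Q)$ with $(\Z/2)^2\rtimes S_3\simeq S_4$.

The extension $N/Kk$ is unramified by Lemma~\ref{lemma:pure}. The extension $Kk/k$ is totally ramified at $p$ and unramified outside $3p$. It is also unramified at $3$, because $p\equiv-1\pmod 9$ is a cube in $\Q_3$. Thus $N$ is of type $(k,p)$, and $p\equiv2\pmod3$ is inert in $k$.
\end{proof}

\section{Tetrahedral extensions and ray class fields}\label{s:main}

\begin{thm}\label{thm:quartic}
Let $k$ be an admissible quadratic field of discriminant $d$. There are infinitely many primes $q$, inert in $k$, with the following properties.
\begin{enumerate}
\item The field $k$ has an $A_4$-extension whose only ramified finite prime is $q\cO_k$.
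\item There is an $S_4$-quartic field of discriminant $dq^2$.
\item There is a cubic field of discriminant $dq^2$ with even narrow class number. If $d<0$, its class number is even.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{prop:global} and~\ref{prop:minus3} give an extension $N$ of type $(k,q)$ for infinitely many inert primes $q$. Then $N/k$ satisfies (1). Statements (2) and (3) follow from Proposition~\ref{prop:type}.
\end{proof}

For completeness we include the standard argument from genus theory.

\begin{prop}\label{prop:genus}
Let $k$ be an imaginary quadratic field of class number $h>1$. Then $2^{h-1}$ divides the class number of $k(\fq)$ for infinitely many prime ideals $\fq$.
\end{prop}

\begin{proof}
Let $E$ be the Hilbert class field of $k$. Let $q$ be an odd prime which splits completely in the field obtained from $E$ by adjoining the square roots of all its units. Let $\fq$ be a prime of $k$ above $q$.

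We have $q\equiv1\pmod4$. The group $\Gal(k(\fq)/E)\simeq\F_q^\times/\{\pm1\}$ is therefore cyclic of even order, and it is the inertia group of $\fq$. So its quadratic subextension $R/E$ is ramified exactly at the $h$ primes of $E$ above $\fq$.

Every unit of $E$ is a square at these primes. It is thus a local norm from $R$ everywhere, hence a global norm. By Chevalley's ambiguous class number formula \cite[Chapter 13, Lemma 4.1]{Lang}, $2^{h-1}$ divides the class number of $R$. As $k(\fq)/R$ is totally ramified above $\fq$, the class number of $R$ divides that of $k(\fq)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k\neq\Q(\sqrt{-7})$ be an imaginary quadratic field. Then $k(\fq)$ has even class number for infinitely many prime ideals $\fq$ of $k$. If $k$ has class number one, there are infinitely many rational primes $q$, inert in $k$, such that the class groups of the ray class field and of the ring class field of conductor $q$ both surject onto $(\Z/2)^2$.
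\end{thm}

\begin{proof}
By Proposition~\ref{prop:genus} we may assume that $k$ has class number one. By the theorem of Heegner, Baker and Stark, its discriminant is one of
\[
-3,\ -4,\ -8,\ -11,\ -19,\ -43,\ -67,\ -163 .
\]
The odd ones are congruent to $5$ modulo $8$, and the even ones to $28$ and $24$ modulo $32$. So $k$ is admissible. Propositions~\ref{prop:global} and~\ref{prop:minus3} give extensions of type $(k,q)$ for infinitely many inert primes $q$. We conclude by Proposition~\ref{prop:type}(3), with $\fq=q\cO_k$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Quartic fields}
The trinomial $X^4+sX^3+b$ has discriminant $b^2(256b-27s^4)$. Modulo a prime not dividing $6b$ it has at least two simple roots. So inertia at such a prime is trivial or generated by a transposition.

\begin{exm}
The polynomial $X^4+5X^3-29$ has discriminant $-11\cdot29^2\cdot47^2$ and no rational root. Inertia at $29$ is generated by a $3$-cycle. Its splitting field is therefore of type $(\Q(\sqrt{-11}),29)$, and $29$ is inert in $\Q(\sqrt{-11})$. Hence the ray class field of $\Q(\sqrt{-11})$ modulo $29$ has class number divisible by $4$.
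\end{exm}

\begin{exm}
The polynomial $X^4+X^3+47$ has discriminant $5\cdot7^4\cdot47^2$ and no real root. In the same way it gives an $A_4$-extension of $\Q(\sqrt5)$ whose only ramified finite prime is $(47)$. It also gives a cubic field of discriminant $5\cdot47^2$ with even narrow class number.
\end{exm}

\subsection{Pure cubic fields}

\begin{exm}
We have $F(3,1)=47$. Here $\alpha=33\theta^2-428$, which has norm $991^2$. At the prime above $23$ where $\theta\equiv1$ we find $\alpha\equiv19$, a non-residue. So $\Q(\sqrt[3]{47})$ has even class number.
\end{exm}

\begin{exm}
We have $F(1,1)=17$. In this case
\[
\alpha=33\theta^2-128=\Bigl(\frac{2-17\theta+2\theta^2}{3}\Bigr)^2 .
\]
Thus the extension in Lemma~\ref{lemma:pure} can be trivial, which is why the auxiliary prime $r$ appears in the proof of Theorem~\ref{thm:pure}.
\end{exm}

\end{document}
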